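\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{hyps}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\ww{{\bf w}}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\zz{{\bf z}}
\def\ZZ{{\bf Z}}
\def\rr{{\bf r}}
\def\mm{{\bf m}}
\def\NN{{\bf N}}
\def\zero{{\bf 0}}
\def\om{{\boldsymbol\omega}}
\def\bxi{{\boldsymbol\xi}}
\def\rhat{\hat{\rr}}
\def\qt{{\tilde q}}
\def\hht{{\tilde h}}
\def\ee{\epsilon}
\def\HH{{\cal H}}
\def\KK{{\cal K}}
\def\LL{{\cal L}}
\def\CC{{\cal C}}
\def\homog{{\sf hom}}
\def\contrib{{\sf contrib}}
\def\supp{{\rm supp}\,}
\def\Cox{\hfill \Box}

\begin{document}

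\begin{center}
{\large \bf Quadratic points of multivariate generating functions\\
by Laplace's method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf ABSTRACT:} Baryshnikov and Pemantle determined the
contribution of a quadratic cone singularity to the coefficients of a
multivariate generating function, for an arbitrary real power of the
singular factor, and also for a cone met by a plane in three variables.
We give a short proof of both theorems. The Cauchy integral stays on an
ordinary torus and is cut off at distance $|\rr|^{-3/4}$ from the
singularity. The outer part is negligible by a translation in one
variable, and the inner part is evaluated by the binomial series and
Fourier inversion. No conical chains, generalized functions or homology
computations are needed.

\tableofcontents

\bigskip
\begin{center}
\begin{tabular}{lll}
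\multicolumn{3}{c}{\bf Glossary of notation}\\[1ex]
section & symbol & meaning\\[0.5ex]
\ref{ss:cauchy} & $\lambda,\ \rho,\ R$ & $|\rr|$, $\lambda^{-3/4}$, $\lambda^{1/4}$\\
\ref{ss:cauchy} & $B,\ \uu$ & logarithmic domain of convergence, and a point of it\\
\ref{ss:cauchy} & $g$ & product of the singular factors, in logarithmic coordinates\\
\ref{ss:cauchy} & $I[\psi]$ & the Cauchy integral weighted by $\psi$\\
\ref{ss:hyp} & $\HH$ & entire functions without zeros on $B+i\R^d$\\
\ref{ss:hyp} & $K_\yy,\ W(\rr)$ & cone of hyperbolicity at $i\yy$; set of critical points\\
\ref{ss:riesz} & $\qt^*,\ \NN,\ G_\sigma$ & dual quadratic, its forward cone, the Riesz kernel
\end{tabular}
\end{center}

\section{Introduction}

\subsection{Background and motivation}

The growth of the coefficients of a generating function
$F(\ZZ)=\sum a_\rr\ZZ^\rr$ in $d$ variables is typically decided by the
shape of the singular set of $F$ near finitely many critical points.
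Smooth points and crossings of smooth sheets were treated by Pemantle and
Wilson~\cite{PW1,PW2}. Random tilings of the Aztec diamond, cube groves
and several other models lead to a third shape. There $F=P/Q^s$ or
$F=P/(QH)$, and in logarithmic coordinates the expansion of $Q$ at some
point $\ZZ$ begins with a quadratic form $\qt$ of Lorentzian signature.

Such points were analyzed by Baryshnikov and Pemantle~\cite{BP}. Their
Theorem~3.7 gives a complete asymptotic series for the contribution of
$\ZZ$ when $F=P/Q^s$. The series begins with a multiple of
$$\ZZ^{-\rr}\,\qt^*(\rr)^{s-d/2},$$
where $\qt^*$ is the dual form. Their Theorem~3.9 treats $P/(QH)$ in three
variables and produces the arctangent laws seen inside arctic circles. Our
purpose is to prove these two theorems by elementary means, with the same
generality, remainder terms and uniformity.

\subsection{Methods and organization}

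Let $\lambda=|\rr|$. We take the Cauchy integral over a torus at distance
of order $1/\lambda$ from the singularity, and follow the three steps of
Laplace's method~\cite{FS}: discard the tails, expand in the center, and
restore the tails term by term.

The apparent obstacle is that $\qt$ vanishes on a whole cone, near which
it need not approximate $q:=Q\circ\exp$. On our torus, however,
$|\qt|\geq c\lambda^{-2}$, while $q-\qt$ vanishes to third order. So $q^{-s}$
can be expanded in powers of $\qt$ on a ball of radius
$\rho\ll\lambda^{-2/3}$ about the vertex. On the other hand, a piece of
the integral at distance at least $\rho$ from the vertex can be translated
a distance $c\rho$ in a direction in which $\ZZ^{-\rr}$ decays. This makes
it negligible when $\rho$ exceeds $\lambda^{-1}$ by a power of $\lambda$.
The two ranges overlap, and we take $\rho=\lambda^{-3/4}$.

Section~\ref{sec:prelim} proves the preliminary facts, and
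Section~\ref{sec:results} states the results, which are illustrated in
Section~\ref{sec:example}. The proofs occupy Section~\ref{sec:tails} (the
tails) and Section~\ref{sec:center} (the center). We define the
contribution of a point by a smooth cutoff, whereas~\cite{BP} defines it
by a chain. Section~\ref{sec:chains} shows that the two definitions agree.
It serves only to match the statements, and is not needed to obtain the
asymptotics of $a_\rr$.

\subsection{Comparison with other techniques}

The proof in~\cite{BP}, which is also the basis of the account
in~\cite[Chapter~11]{PWM}, adapts the theory of Atiyah, Bott and
G{\aa}rding~\cite{ABG}. Semi-continuous families of cones yield homogeneous
vector fields, and these bend the torus into chains that are conical at the
singularity. Integrals over such chains are then identified with
generalized Fourier transforms. For a cone and a plane, the transform is
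computed from a Leray cycle by an intersection count and a residue
calculation. The overlap of scales described above removes the conical
chains and the identification step, and the Leray cycle gives way to the
integral of $(a+bt-ct^2)^{-1/2}$ over an interval. We know of no other
proof of the general theorems. Baryshnikov, Melczer and
Pemantle~\cite{BMP} use a different topological argument in a lacunary
case, where the whole series vanishes. They prove an exponential
improvement there, which we do not attempt.

Several of our ingredients are classical, and we include their short
proofs. Lemma~\ref{lem:roots} is G{\aa}rding's root-counting
argument~\cite{Gar51}. Versions of it appear in~\cite{ABG},
in~\cite[Theorem~2.14]{BP}, and in the theory of micro-hyperbolic
functions~\cite{KK}, \cite[Section~8.7]{Hor}. Lemma~\ref{lem:shift} and the
Stokes argument of Section~\ref{sec:chains} are the usual way to estimate
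Fourier transforms of boundary values~\cite[Sections~3.1 and~8.1]{Hor}.
Lemma~\ref{lem:riesz} is due to Riesz~\cite{Riesz}. Cutoffs and homogeneous
expansions are familiar for lattice Green functions~\cite{Uch}, where the
real zero set is a point and not a cone. Finally, the principle that a
linear factor acts by integration along a ray is stated in~\cite{BP}. It
is made effective in Theorem~6.9 there under the condition $2s>d+1$, which
excludes the case $s=1$, $d=3$ needed here.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The Cauchy integral}\label{ss:cauchy}

Throughout,
$$F=P_0\prod_j F_j^{-s_j},$$
where the $F_j$ are finitely many Laurent polynomials and the $s_j$ are
real. The amoeba of $\prod F_j$ is the image of its zero set under
$\ZZ\mapsto(\log|Z_1|,\ldots,\log|Z_d|)$. Let $B$ be a component of the
complement of the amoeba; it is open and convex~\cite[Chapter~6]{GKZ}. We
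assume that $F=\sum a_\rr\ZZ^\rr$ over $B$, and we study the singularities
over a point $\xx\in\partial B$. The factor $P_0$ is holomorphic over $B$
and near the torus over $\xx$. Rescaling the variables multiplies $a_\rr$
by $e^{\rr\cdot\xx}$, so {\em we take $\xx=\zero$}. To undo this, multiply
every formula, including its remainder, by $e^{-\rr\cdot\xx}$.

Fix $\uu\in B$. Convexity gives $\ee B\subseteq B$ for $0<\ee\leq1$. Put
$$f:=F\circ\exp,\qquad g:=\Big(\prod_jF_j\Big)\circ\exp,\qquad
\Phi(\zz):=e^{-\rr\cdot\zz}f(\zz),$$
and for nonzero $\rr\in\Z^d$ put
$$\lambda:=|\rr|,\qquad\rhat:=\rr/\lambda,\qquad\rho:=\lambda^{-3/4},\qquad
R:=\lambda\rho=\lambda^{1/4}.$$
A quantity is {\bf negligible} if it is $O(\lambda^{-N})$ for every $N$.
The letters $c,C$ denote positive constants independent of $\lambda$, and
$\lambda$ is always large. For a smooth function $\psi$ on
$\T:=\R^d/2\pi\Z^d$, define
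\begin{equation}\label{eq:I}
I[\psi]:=\frac1{(2\pi)^d}\int_\T\psi(\yy)\,\Phi(\uu/\lambda+i\yy)\,d\yy .
\end{equation}
Cauchy's formula says that $a_\rr=I[1]$. Near $i\R^d$ each $F_j\circ\exp$
has modulus between $c|g|$ and $C$. Hence, near $i\R^d$ and for any branch
of $f$,
\begin{equation}\label{eq:poly}
|g|\geq c\lambda^{-m}\quad\Longrightarrow\quad f=O(\lambda^C).
\end{equation}

\subsection{Zero-free functions and critical points}\label{ss:hyp}

Let $\HH$ be the set of entire functions with no zero on $B+i\R^d$, with
the topology of locally uniform convergence. It contains $g$ and is
preserved by imaginary translations. Suppose $\phi\in\HH$ vanishes to order
$m\geq0$ at the origin. Then $\ee^{-m}\phi(\ee\,\cdot)\in\HH$ for
$0<\ee\leq1$, and as $\ee\to0$ these functions converge to the leading
homogeneous part $\homog(\phi)$. By Hurwitz's theorem,
$\homog(\phi)\in\HH$. Define the open set
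$$K(\phi):=\{\vv\in\R^d:\homog(\phi)\mbox{ has no zero on the segment }
[\uu,\vv]\},$$
and write $K_\yy:=K(g(i\yy+\cdot))$. A point $\yy\in\T$ is {\bf critical}
for $\rr$ if $\rr\cdot\vv\leq0$ for all $\vv\in K_\yy$. The set of critical
points is denoted by $W(\rr)$.

These are the notions used in~\cite{BP}. Indeed, a theorem of
G{\aa}rding~\cite{Gar59} states that if a homogeneous polynomial $A$ has no
zero on $\uu+i\R^d$, then the component of $\uu$ in
$\{\vv\in\R^d:A(\vv)\neq0\}$, called its cone of hyperbolicity, is convex.
Thus $K(\phi)$ is the cone of hyperbolicity of $\homog(\phi)$. We use this
theorem only in Section~\ref{sec:chains}.

\begin{lem}[root counting]\label{lem:roots}
Let $\phi_0\in\HH$ vanish to order $m$ at the origin. Let
$\Gamma\subset\R^d$ be a compact convex set containing $\uu$, on which
$\homog(\phi_0)$ has no zero. Then there is $c>0$ such that every
$\phi\in\HH$ sufficiently close to $\phi_0$ satisfies
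$$|\phi(t\uu+\tau\vv)|\geq c\,(t+\tau)^m\qquad
(\vv\in\Gamma,\ \ 0\leq t,\tau\leq c).$$
\end{lem}

\noindent{\sc Proof:} Uniformly for $\vv\in\Gamma$ we have
$\phi_0(\zeta\vv)=\zeta^m(\homog(\phi_0)(\vv)+O(\zeta))$. Choose
$\delta\in(0,1/2)$ so that the second factor has no zero in
$|\zeta|\leq\delta$. For $\phi$ close to $\phi_0$, small $t>0$ and all
$\vv\in\Gamma$, the function
$$\zeta\mapsto\phi(t\uu+\zeta\vv)$$
has modulus at least some $c_0>0$ on $|\zeta|=\delta$, and by Rouch\'e's
theorem it has exactly $m$ zeros $\zeta_1,\ldots,\zeta_m$ inside. None lies
on the imaginary axis, because $t\uu\in B$. The number of zeros with
positive real part is therefore constant as $\vv$ varies over $\Gamma$. At
$\vv=\uu$ this number is zero, because $(t+{\rm Re}\,\zeta)\uu\in B$ for
such $\zeta$. So all $\zeta_j$ lie in the left half-plane. Dividing by
$\prod(\zeta-\zeta_j)$ and applying the minimum modulus principle, we get
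$$|\phi(t\uu+\tau\vv)|\geq c_0(2\delta)^{-m}\prod_j|\tau-\zeta_j|
\geq c_0(2\delta)^{-m}\tau^m\qquad(0\leq\tau\leq\delta).$$
Letting $t\downarrow0$ gives $|\phi(\tau\vv)|\geq c\tau^m$ for all
$\vv\in\Gamma$. The lemma follows, since
$t\uu+\tau\vv\in(t+\tau)\Gamma$. $\Cox$

\subsection{Lorentzian forms and the Riesz kernel}\label{ss:riesz}

Let $d\geq3$ and $S(\xx):=x_1^2-x_2^2-\cdots-x_d^2$. A {\bf Lorentzian}
form is one of the type $\qt=S\circ M^{-1}$ with $M$ real and invertible.
We write $|M|:=|\det M|$, which depends only on $\qt$. The dual form
$\qt^*(\rr):=S(M^T\rr)$ has the inverse matrix to that of $\qt$. The same
symbols with two arguments denote the associated bilinear forms.

\begin{lem}[quadratic and linear factors]\label{lem:lower}
If $\qt\in\HH$ is Lorentzian, then $|\qt(\uu+i\yy)|\geq\qt(\uu)>0$ for all
real $\yy$. If $\hht\in\HH$ is linear, then $\hht/\hht(\uu)$ is real.
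\end{lem}

\noindent{\sc Proof:} We know $\qt(\uu)\neq0$. If $\qt(\uu)<0$ then, as
$d\geq3$, some real $\yy$ has $\qt(\uu,\yy)=0$ and $\qt(\yy)=\qt(\uu)$.
This gives $\qt(\uu+i\yy)=0$, a contradiction. So we may choose
coordinates with $\qt=S$ and $\uu=(u,0,\ldots,0)$. Writing
$\yy=(y_1,\yy')$, the bound follows from
$$S(\uu+i\yy)=\big(u+i(y_1+|\yy'|)\big)\big(u+i(y_1-|\yy'|)\big).$$
Next write $\hht/\hht(\uu)=a+ib$ with real linear forms $a,b$, so that
$a(\uu)=1$ and $b(\uu)=0$. If $b\neq0$, some real $\yy$ has $a(\yy)=0$ and
$b(\yy)=1$, and then $\hht(\uu+i\yy)=0$. $\Cox$

\medskip
For Lorentzian $\qt\in\HH$, let $\NN$ be the component of $\{\qt^*>0\}$ on
which $\rr\cdot\uu<0$. For real $\sigma$ define
\begin{equation}\label{eq:G}
G_\sigma(\rr):=\frac{|M|\;\qt^*(\rr)^{\sigma-d/2}}
{2^{2\sigma-1}\pi^{d/2-1}\,\Gamma(\sigma)\,\Gamma(\sigma+1-d/2)}
\qquad(\rr\in\NN),
\end{equation}
and $G_\sigma:=0$ off $\NN$. At a pole of either Gamma function,
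$G_\sigma\equiv0$. Powers of $\qt$ are taken positive at $\uu$. The Laplace
transform of a function $G$ is
$\LL G(\zz):=\int G(\bxi)e^{\bxi\cdot\zz}\,d\bxi$.

\begin{lem}[Riesz]\label{lem:riesz}
For all $\sigma$ we have $\qt(\partial)G_{\sigma+1}=G_\sigma$ on $\NN$. If
$\sigma>d/2-1$, then $\LL G_\sigma=\qt^{-\sigma}$ on $\uu+i\R^d$, the
integral converging absolutely.
\end{lem}

\noindent{\sc Proof:} The substitution $\rr\mapsto M^T\rr$ reduces both
claims to $\qt=S$. The first is then the identity
$S(\partial)S^a=4a(a+d/2-1)S^{a-1}$ with $a=\sigma+1-d/2$. For the second,
by analytic continuation it suffices to take $\zz$ real in the component of
$\{S>0\}$ containing $\uu$. After a Lorentz transformation,
$\zz=(-x,0,\ldots,0)$ with $x>0$. Writing $\bxi=t(1,\bxi')$ gives
\begin{align*}
\int_\NN S(\bxi)^{\sigma-d/2}e^{\bxi\cdot\zz}\,d\bxi
&=\int_0^\infty t^{2\sigma-1}e^{-tx}\,dt
\int_{|\bxi'|<1}(1-|\bxi'|^2)^{\sigma-d/2}\,d\bxi'\\
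&=\frac{\Gamma(2\sigma)}{x^{2\sigma}}\cdot
\frac{\pi^{(d-1)/2}\,\Gamma(\sigma+1-d/2)}{\Gamma(\sigma+1/2)} .
\end{align*}
By the duplication formula this is $x^{-2\sigma}$ times the denominator
in~\eqref{eq:G}. $\Cox$

\section{Results}\label{sec:results}

\subsection{Localization and the local hypotheses}

A {\bf cutoff at} $\ww\in\T$ is a smooth function on $\T$, independent of
$\rr$, that equals $1$ near $\ww$.

\begin{thm}[localization]\label{th:localize}
Suppose $W(\rr_0)$ is finite, and let $\psi_\ww$, $\ww\in W(\rr_0)$, be
cutoffs at its points with disjoint supports. Then
$a_\rr-\sum_\ww I[\psi_\ww]$ is negligible, uniformly for $\rhat$ near
$\rhat_0$.
\end{thm}

We are left to evaluate $I[\psi]$ for a cutoff $\psi$ at a single point,
and its support may be taken as small as we like.

\begin{hyps}[quadratic point]\label{hyps}
Let $\ww\in\T$ and $\ZZ:=\exp(i\ww)$.
\begin{enumerate}
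\item Near $\ZZ$ we have $F=P/(Q^sH^k)$ with $P$ holomorphic and
$k\in\{0,1\}$. Here $Q$, together with $H$ if $k=1$, are the factors $F_j$
that vanish at $\ZZ$.
\item Let $p,q,h$ be $P,Q,H$ composed with $\zz\mapsto\exp(i\ww+\zz)$. Then
$\qt:=\homog(q)$ is Lorentzian and, if $k=1$, $\hht:=\homog(h)$ is linear.
\end{enumerate}
\end{hyps}

Lemma~\ref{lem:lower} applies to $\qt$ and $\hht$. Absorbing constants into
$P$, we take the branch of $q^{-s}$ for which $\arg q(t\uu)\to0$ as
$t\downarrow0$, and we assume that
$$\hht(\zz)=-\ell\cdot\zz,\qquad\ell\in\R^d,\qquad\ell\cdot\uu<0.$$

\subsection{A power of a quadratic}

When $k=0$, the formal expansion
$pq^{-s}=\sum c(\mm,n)\zz^\mm\qt^{-s-n}$ has coefficients given by
$$\sum_\mm c(\mm,n)\zz^\mm=\binom{-s}{n}\,p\,(q-\qt)^n .$$
In particular $c(\mm,n)=0$ unless $|\mm|\geq3n$.

\begin{thm}[{\cite[Theorem~3.7]{BP}}]\label{th:cone}
Assume Hypotheses~\ref{hyps} with $k=0$ and $s$ real. Let $\KK$ be a
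compact set of unit vectors in $\NN$, and let $\psi$ be a cutoff at $\ww$
with sufficiently small support. For every $N\geq1$, uniformly for
$\rhat\in\KK$,
\begin{equation}\label{eq:main}
\ZZ^\rr I[\psi]=\sum_{|\mm|-2n<N}c(\mm,n)\,(-\partial)^\mm G_{s+n}(\rr)
+O(|\rr|^{2s-d-N}).
\end{equation}
The term indexed by $(\mm,n)$ is homogeneous of degree $2s-d-(|\mm|-2n)$.
In particular, if $P(\ZZ)\neq0$ and the Gamma factors are finite, then
$$I[\psi]\sim\frac{P(\ZZ)\,|M|}
{2^{2s-1}\pi^{d/2-1}\Gamma(s)\Gamma(s+1-d/2)}\,
\ZZ^{-\rr}\,\qt^*(\rr)^{s-d/2}.$$
If $s+1-d/2$ is a nonpositive integer, then $I[\psi]$ is negligible.
\end{thm}

\begin{unremark}
The series displayed in~\cite{BP} has the constant of $G_s$ in front of
every term. This is a misprint: Corollary~6.5 there, applied to the
exponent $s+n$, gives the constant of $G_{s+n}$, as in~\eqref{eq:main}.
\end{unremark}

\subsection{A quadratic and a smooth factor}\label{ss:plane}

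Let $d=3$ and $s=k=1$, and suppose that $\qt$ and $\hht$ have two distinct
real projective zeros in common. Equivalently, $\qt^*(\ell)<0$. Put
$$\nu:=\sqrt{-\qt^*(\ell)},\qquad
E:=(\NN+[0,\infty)\,\ell)\setminus\overline\NN .$$
Thus $\NN\cup E$ is the interior of the convex hull of $\NN$ and the ray
through $\ell$, with $\partial\NN$ removed. For $\rr\in\NN\cup E$, the
concave quadratic $t\mapsto\qt^*(\rr-t\ell)$ is positive on a nonempty
interval $(t_-,t_+)$. This interval is exactly where $\rr-t\ell\in\NN$, and
\begin{equation}\label{eq:chord}
t_-<0<t_+\quad\mbox{on }\NN,\qquad\qquad0<t_-<t_+\quad\mbox{on }E .
\end{equation}
In particular $\qt^*(\rr)\neq0$. With the arctangent valued in $(0,\pi)$,
define
$$\Theta(\rr):=\arctan\frac{\nu\sqrt{\qt^*(\rr)}}{\qt^*(\rr,\ell)}
\quad\mbox{on }\NN,\qquad\qquad\Theta(\rr):=\pi\quad\mbox{on }E .$$

\begin{thm}[{\cite[Theorem~3.9]{BP}}]\label{th:plane}
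Assume Hypotheses~\ref{hyps} in the case just described. Let $\KK$ be a
compact set of unit vectors in $\NN\cup E$, and let $\psi$ be a cutoff at
$\ww$ with sufficiently small support. Uniformly for $\rhat\in\KK$,
$$\ZZ^\rr I[\psi]=P(\ZZ)\,\frac{|M|}{2\nu}\,\frac{\Theta(\rr)}{\pi}
+O(|\rr|^{-1}).$$
\end{thm}

\begin{unremark}
In~\cite{BP} the constant $|M|/(2\nu)$ is written as a double residue,
namely $z/(\qt_x\hht_y-\qt_y\hht_x)$ evaluated on a common zero line. This
is $1/\kappa$, where $\nabla\qt\times\nabla\hht=\kappa\,\zz$ on the line.
For $\qt=S$ and $\hht=\nu y$ one finds $\kappa=\pm2\nu$ on the two lines,
and the change of variables by $M$ divides $\kappa$ by $\det M$. So
$|M|/(2\nu)$ is the positive one of the two residues.
\end{unremark}

\subsection{Contributions defined by chains}

Suppose $W(\rr_0)$ is finite, and let $U_\ww$ be disjoint open
neighborhoods of its points. Call a smooth map $\eta:\T\to\R^d$
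{\bf admissible} if $\eta(\yy)\in K_\yy$ for all $\yy$, and
$\rr_0\cdot\eta>0$ outside $\bigcup U_\ww$. For such a field and small
$\ee>0$, the contribution of $\ww$ is defined in~\cite{BP} by
$$\contrib(\ww):=\frac1{(2\pi i)^d}\int_{\CC(\ww)}\Phi(\zz)\,d\zz,\qquad
\CC(\ww):=\{i\yy+\ee\eta(\yy):\yy\in U_\ww\}.$$
Here $f$ is continued along the straight homotopy from the Cauchy torus.

\begin{pr}[the two definitions agree]\label{pr:chains}
Admissible fields exist. For any admissible field and small $\ee$, the
following hold uniformly for $\rhat$ near $\rhat_0$.
\begin{enumerate}
\item[(i)] $\contrib(\ww)-I[\psi]$ is negligible for every cutoff $\psi$ at
$\ww$ supported in $U_\ww$.
\item[(ii)] $a_\rr=\sum_\ww\contrib(\ww)+O(e^{-c|\rr|})$.
\end{enumerate}
\end{pr}

Consequently Theorems~\ref{th:cone} and~\ref{th:plane} hold with
$\contrib(\ww)$ in place of $I[\psi]$, which is how they are stated
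in~\cite{BP}.

\section{An illustration: the Aztec diamond}\label{sec:example}

The placement probabilities for the Aztec diamond have generating function
$P/(QH)$ with
$$P=Z/2,\qquad Q=1-(X+X^{-1}+Y+Y^{-1})Z/2+Z^2,\qquad H=1-YZ .$$
We may take $\uu=(0,0,-1)$. At the point $(1,1,1)$ we have
$\qt=z^2-(x^2+y^2)/2$ and $\ell=(0,1,1)$. Hence $|M|=2$,
$\qt^*(\rr)=r_3^2-2r_1^2-2r_2^2$ and $\nu=1$. By Theorem~\ref{th:plane},
for $\rr\in\NN$ this point contributes
$$\frac1{2\pi}\arctan\frac{\sqrt{r_3^2-2r_1^2-2r_2^2}}{r_3-2r_2}
+O(|\rr|^{-1}).$$
Since $F$ is odd, the point $(-1,-1,-1)$ doubles or cancels this according
to the parity of $r_1+r_2+r_3$. The sum is the arctangent law of Cohn,
Elkies and Propp~\cite{CEP}. The remaining critical points, which are
smooth, are discussed in~\cite[Section~4.1]{BP}.

\section{Discarding the tails}\label{sec:tails}

\subsection{Translation in one direction}

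\begin{lem}[a piece that can be translated is negligible]\label{lem:shift}
Let $\psi$, which may depend on $\rr$, satisfy
$|\partial^\mm\psi|\leq C_\mm\rho^{-|\mm|}$ for all $\mm$. Suppose that for
some fixed $\vv\in\R^d$ and constants $c,m$ we have $\rhat\cdot\vv\geq c$
and
$$|g(\uu/\lambda+\tau\vv+i\yy)|\geq c\lambda^{-m}\qquad
(\yy\in\supp\psi,\ \ 0\leq\tau\leq c\rho).$$
Then $I[\psi]$ is negligible, uniformly in $\rhat$.
\end{lem}

\noindent{\sc Proof:} Put $\tau_0:=c\rho$. The function $f$ continues
analytically along the segments $0\leq\tau\leq\tau_0$, and it is
$O(\lambda^C)$ there by~\eqref{eq:poly}. Let
$$J(\tau):=\int_\T\psi(\yy)\,\Phi(\uu/\lambda+\tau\vv+i\yy)\,d\yy .$$
The Cauchy--Riemann equations give
$\partial_\tau\Phi=-i(\vv\cdot\nabla_\yy)\Phi$. After integrating by parts,
$$J^{(n)}(\tau)=\int_\T\big[(i\vv\cdot\nabla)^n\psi\big](\yy)\,
\Phi(\uu/\lambda+\tau\vv+i\yy)\,d\yy
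=O(\lambda^C\rho^{-n}e^{-c\lambda\tau}),$$
with $C$ independent of $n$. Taylor's formula at $\tau_0$ now yields
\begin{align*}
J(0)&=\sum_{n<N}\frac{(-\tau_0)^n}{n!}J^{(n)}(\tau_0)
+\frac{(-1)^N}{(N-1)!}\int_0^{\tau_0}\tau^{N-1}J^{(N)}(\tau)\,d\tau\\
&=O\big(\lambda^C(e^{-c^2\lambda\rho}+(\lambda\rho)^{-N})\big).
\end{align*}
Since $\lambda\rho=\lambda^{1/4}$ and $N$ is arbitrary,
$I[\psi]=(2\pi)^{-d}J(0)$ is negligible. $\Cox$

\begin{pr}[away from the critical points]\label{pr:away}
If $\psi$ is a fixed smooth function whose support misses $W(\rr_0)$, then
$I[\psi]$ is negligible, uniformly for $\rhat$ near $\rhat_0$.
\end{pr}

\noindent{\sc Proof:} Each $\yy_0\in\supp\psi$ has a vector
$\vv\in K_{\yy_0}$ with $\rr_0\cdot\vv>0$. Apply Lemma~\ref{lem:roots} with
$\Gamma=[\uu,\vv]$, $\phi_0=g(i\yy_0+\cdot)$, $\phi=g(i\yy+\cdot)$ and
$t=1/\lambda$. It supplies the lower bound in Lemma~\ref{lem:shift} for all
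$\yy$ near $\yy_0$. A finite partition of unity completes the proof.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:localize}: Apply
Proposition~\ref{pr:away} to $1-\sum\psi_\ww$. $\Cox$

\subsection{Shrinking the cutoff}

We now repeat this argument after magnifying the quadratic point. Assume
the hypotheses of Theorem~\ref{th:cone} or Theorem~\ref{th:plane}, and let
$m:=2+k$. Put
$$g_\ee(\zz):=\ee^{-m}g(i\ww+\ee\zz)\qquad(0<\ee\leq1),$$
and let $g_0$ be the limit as $\ee\to0$, a nonzero multiple of
$\qt\hht^k$. The map $(\ee,\om)\mapsto g_\ee(i\om+\cdot)$ is continuous from
$[0,1]\times\R^d$ to $\HH$. The next lemma is the non-obstruction condition
of~\cite{BP}.

\begin{lem}[directions of descent]\label{lem:descent}
For every $\rr\in\KK$ and every real unit vector $\om$, there is
$\vv\in K(g_0(i\om+\cdot))$ with $\rr\cdot\vv>0$.
\end{lem}

\noindent{\sc Proof:} Let $\om^\flat$ be the linear form $\qt(\om,\cdot)$.
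Up to a constant, $\homog(g_0(i\om+\cdot))$ is a product of at most two
linear forms: $\om^\flat$ occurs if $\qt(\om)=0$, and $\ell$ occurs if $k=1$
and $\ell\cdot\om=0$. Let $V$ be the span of those that occur.

We claim that $\rr\notin V$. Note that $\qt^*(\om^\flat)=\qt(\om)$ and
$\qt^*(\om^\flat,\ell)=\ell\cdot\om$. If $\ell$ does not occur, then $\qt^*$
vanishes on $V$, whereas $\qt^*(\rr)\neq0$. If $\ell$ occurs, then
$\qt^*\leq0$ on $V$, whereas $\qt^*(\rr-t\ell)>0$ for some $t$. This proves
the claim.

Hence some real $\vv'$ annihilated by $V$ has $\rr\cdot\vv'>|\rr\cdot\uu|$.
Take $\vv:=\uu+\vv'$. The homogeneous part is constant on $[\uu,\vv]$, and
it is nonzero at $\uu$. $\Cox$

\medskip
Fix a smooth function $\chi$ on $\R^d$, equal to $1$ on the unit ball and
supported in the ball of radius $2$. Put
$\chi_\rho(\yy):=\chi((\yy-\ww)/\rho)$.

\begin{pr}[only the center matters]\label{pr:shrink}
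If $\psi$ is a cutoff at $\ww$ with sufficiently small support, then
$I[\psi]-I[\chi_\rho]$ is negligible, uniformly for $\rhat\in\KK$.
\end{pr}

\noindent{\sc Proof:} By compactness it suffices to treat $\rhat$ near one
point $\rhat_0\in\KK$. Given a unit vector $\om_0$, choose $\vv$ by
Lemma~\ref{lem:descent} with $\rhat_0\cdot\vv>0$. Apply
Lemma~\ref{lem:roots} to $\phi_0=g_0(i\om_0+\cdot)$, whose order of vanishing
is at most $m$. We obtain $c,\delta>0$ such that
$$|g_\ee(i\om+t\uu+\tau\vv)|\geq ct^m\qquad(0\leq t,\tau\leq c)$$
for $\ee\leq\delta$ and $\om$ near $\om_0$. Now let $\yy=\ww+\ee\om$ with
$\rho\leq\ee\leq\delta$, and let $0\leq\tau\leq c\rho$. Then
$\tau/\ee\leq c$ and $1/(\lambda\ee)\leq1/R\leq c$, so
$$|g(\uu/\lambda+\tau\vv+i\yy)|
=\ee^m\Big|g_\ee\Big(i\om+\frac{\uu}{\lambda\ee}+\frac{\tau\vv}{\ee}\Big)\Big|
\geq c\lambda^{-m}.$$

Cover the unit sphere by finitely many such neighborhoods of points
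$\om_0$. Take a subordinate partition of unity $\{\theta_j\}$, and let
$\delta$ be the least of the corresponding radii. If $\psi$ is supported
within $\delta$ of $\ww$, then $\psi-\chi_\rho$ is the sum of the functions
$$\theta_j\Big(\frac{\yy-\ww}{|\yy-\ww|}\Big)\,(\psi-\chi_\rho)(\yy).$$
Each is supported in $\rho\leq|\yy-\ww|\leq\delta$ and has derivatives
$O(\rho^{-|\mm|})$. Lemma~\ref{lem:shift} applies to each. $\Cox$

\section{Evaluation of the central integral}\label{sec:center}

\subsection{Expansion into homogeneous terms}

For a continuous function $\Psi$ on $\uu+i\R^d$ and for $\bxi\in\R^d$,
define
$$T[\Psi](\bxi):=\frac1{(2\pi)^d}\int_{\R^d}\chi(\yy/R)\,
e^{-\bxi\cdot(\uu+i\yy)}\,\Psi(\uu+i\yy)\,d\yy .$$
Consider
$$\Psi(\ee,\zz):=\ee^{2s+k}f(i\ww+\ee\zz)
=\frac{p(\ee\zz)}{\qt(\zz)^{s}\,\hht(\zz)^{k}}
\left(\frac{q(\ee\zz)}{\ee^2\qt(\zz)}\right)^{-s}
\left(\frac{h(\ee\zz)}{\ee\,\hht(\zz)}\right)^{-k},$$
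and let $\Psi_j(\zz)$ be the coefficient of $\ee^j$ on the right. By the
binomial series, $\Psi_0=P(\ZZ)\qt^{-s}\hht^{-k}$, and $\Psi_j$ is a finite
linear combination of terms
\begin{equation}\label{eq:terms}
\zz^\mm\,\qt^{-s-n}\,\hht^{-k-n'}\qquad\mbox{with}\quad|\mm|-2n-n'=j .
\end{equation}
When $k=0$, we have $n'=0$ and the coefficients are the numbers $c(\mm,n)$.

\begin{lem}[central expansion]\label{lem:expand}
For every $N$, uniformly in $\rhat$,
$$\ZZ^\rr I[\chi_\rho]=\lambda^{2s+k-d}
\Big(\sum_{j<N}\lambda^{-j}\,T[\Psi_j](\rhat)+O(R^{d+2|s|-N})\Big).$$
\end{lem}

\noindent{\sc Proof:} The substitution $\yy\mapsto\ww+\yy/\lambda$
in~\eqref{eq:I} gives
$$\ZZ^\rr I[\chi_\rho]=\lambda^{2s+k-d}\;T[\Psi(1/\lambda,\cdot)](\rhat).$$
Let $\zz=\uu+i\yy$ with $|\yy|\leq2R$. By Lemma~\ref{lem:lower},
$|\qt(\zz)|$ and $|\hht(\zz)|$ are bounded below. For complex $\ee$ with
$|\ee|\leq cR^{-3}$, the two ratios in parentheses in the formula for
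$\Psi$ are therefore $1+O(\ee R^3)$. If $c$ is small they lie within $1/2$
of $1$. On this disk $\Psi(\ee,\zz)$ is thus holomorphic in $\ee$ and is
$O(R^{2|s|})$. Since $1/\lambda=R^{-4}$, Cauchy's estimates give
$$\Psi(1/\lambda,\zz)=\sum_{j<N}\lambda^{-j}\Psi_j(\zz)+O(R^{2|s|-N}).$$
The region of integration has volume $O(R^d)$. $\Cox$

\subsection{Restoring the tails}

\begin{lem}[truncated Fourier inversion]\label{lem:invert}
Suppose that $G(\bxi)e^{\bxi\cdot\uu}$ is integrable and that $G$ is smooth
near a compact set $\KK$. For every polynomial $\Pi$, the difference
$$T[\Pi\cdot\LL G]-\Pi(-\partial)G$$
is negligible, uniformly on $\KK$.
\end{lem}

\noindent{\sc Proof:} Write $G=G'+G''$, where $G'$ is smooth with compact
support and $G''$ vanishes within some distance $\delta$ of $\KK$. The
function $\Pi\cdot\LL G'=\LL(\Pi(-\partial)G')$ decreases rapidly on
$\uu+i\R^d$. So the factor $\chi(\yy/R)$ can be removed at negligible cost,
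and Fourier inversion then gives $\Pi(-\partial)G'$. For $G''$, Fubini's
theorem gives
$$T[\Pi\cdot\LL G''](\bxi)=\int G''(\bxi')\,e^{(\bxi'-\bxi)\cdot\uu}
\left[\frac1{(2\pi)^d}\int\chi(\yy/R)\,\Pi(\uu+i\yy)\,
e^{i(\bxi'-\bxi)\cdot\yy}\,d\yy\right]d\bxi' .$$
Only $|\bxi'-\bxi|\geq\delta$ contributes. For such $\bxi'$, integrating by
parts $N$ times shows that the bracket is uniformly
$O(R^{d+\deg\Pi-N})$. $\Cox$

\subsection{Proof of Theorem~\ref{th:cone}}

Given $\mm$ and $n$, choose an integer $a\geq0$ with $s+n+a>d/2-1$. By
Lemma~\ref{lem:riesz},
$$\zz^\mm\qt^{-s-n}=\zz^\mm\qt^{\,a}\cdot\LL G_{s+n+a}.$$
By Lemmas~\ref{lem:invert} and~\ref{lem:riesz}, up to a negligible error on
$\KK$,
$$T[\zz^\mm\qt^{-s-n}]=(-\partial)^\mm\,\qt(\partial)^aG_{s+n+a}
=(-\partial)^\mm G_{s+n}.$$
The right side is bounded on $\KK$ and homogeneous of degree $2s-d-j$,
where $j=|\mm|-2n$. Substitute this into Lemma~\ref{lem:expand}, taking so
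many terms that the remainder in parentheses is $O(\lambda^{-N})$, and
absorb the terms with $j\geq N$ into that remainder. Together with
Proposition~\ref{pr:shrink}, this proves~\eqref{eq:main}. The leading term
is the case $N=1$.

Finally, suppose that $s-d/2$ is a negative integer. If $s+n-d/2<0$, then
$G_{s+n}\equiv0$. Otherwise $G_{s+n}$ agrees on $\NN$ with a polynomial of
degree at most $2s+2n-d<3n\leq|\mm|$, which $\partial^\mm$ annihilates.
Every term of~\eqref{eq:main} therefore vanishes. $\Cox$

\subsection{Proof of Theorem~\ref{th:plane}}

For integers $n,n'\geq0$ put
$$G_{n,n'}(\rr):=\int_0^\infty\frac{t^{n'}}{n'!}\,G_{1+n}(\rr-t\ell)\,dt .$$
Lemma~\ref{lem:riesz} applies to $G_{1+n}$, because $1+n>d/2-1=1/2$. Since
$\ell\cdot\uu<0$, Fubini's theorem shows that
$G_{n,n'}(\bxi)e^{\bxi\cdot\uu}$ is integrable and that
$$\LL G_{n,n'}=\qt^{-1-n}\int_0^\infty\frac{t^{n'}}{n'!}\,
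e^{t\ell\cdot\zz}\,dt=\qt^{-1-n}\,\hht^{-1-n'} .$$

To compute $G_{n,n'}$ on $\NN\cup E$, put $\beta:=\qt^*(\rr,\ell)$ and
$D:=\sqrt{\beta^2+\nu^2\qt^*(\rr)}$. Then
$$\nu^2\,\qt^*(\rr-t\ell)=D^2-(\nu^2t+\beta)^2,$$
and $D>0$ because $t_-<t_+$. Substitute $\nu^2t+\beta=D\cos\theta$.
By~\eqref{eq:chord}, $\theta$ runs from $0$ to $\arccos(\beta/D)$ if
$\rr\in\NN$, and from $0$ to $\pi$ if $\rr\in E$. In both cases the upper
limit is $\Theta(\rr)$. Thus $G_{n,n'}(\rr)$ is a constant multiple of
$$\int_0^{\Theta(\rr)}(D\cos\theta-\beta)^{n'}(D\sin\theta)^{2n}\,d\theta ,$$
which is smooth on $\NN\cup E$. For $n=n'=0$ we have
$G_1=|M|/(2\pi\sqrt{\qt^*})$ on $\NN$ and
$|dt|/\sqrt{\qt^*(\rr-t\ell)}=d\theta/\nu$, so
$$G_{0,0}(\rr)=\frac{|M|}{2\pi\nu}\,\Theta(\rr).$$

Lemma~\ref{lem:invert} now applies to every term~\eqref{eq:terms}. It shows
that each $T[\Psi_j]$ is bounded on $\KK$, and that
$T[\Psi_0]-P(\ZZ)G_{0,0}$ is negligible there. Since $2s+k-d=0$, the theorem
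follows from Proposition~\ref{pr:shrink} and Lemma~\ref{lem:expand} with
$N=9$. $\Cox$

\section{Comparison of cutoffs with chains}\label{sec:chains}

\noindent{\sc Proof of Proposition}~\ref{pr:chains}: Let $\eta$ be
admissible. For each $\yy_0$, apply Lemma~\ref{lem:roots} with $\Gamma$ a
convex neighborhood of $[\uu,\eta(\yy_0)]$. By compactness there are $c,m$
such that
$$|g(i\yy+t\uu+\tau\eta(\yy))|\geq c(t+\tau)^m\qquad
(\yy\in\T,\ \ 0\leq t,\tau\leq c).$$
So for small $\ee$, the homotopy
\begin{equation}\label{eq:homotopy}
\zz(\yy,\tau):=\uu/\lambda+i\yy+\tau\big(\ee\eta(\yy)-\uu/\lambda\big)
\qquad(0\leq\tau\leq1)
\end{equation}
avoids the zeros of $g$, and $f=O(\lambda^C)$ on it by~\eqref{eq:poly}.
Stokes' theorem moves the Cauchy integral to $\tau=1$. There the integrand
is exponentially small outside $\bigcup U_\ww$, which proves~(ii).

By Proposition~\ref{pr:away}, it suffices to prove~(i) for one cutoff.
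Choose $\psi$ supported in $U_\ww$ and equal to $1$ near the compact set
$\{\yy\in U_\ww:\rr_0\cdot\eta(\yy)\leq0\}$, which contains $\ww$. Then
$\rhat\cdot\eta\geq c$ on $X:=U_\ww\cap\supp(1-\psi)$ for $\rhat$ near
$\rhat_0$. Extend $\psi$ to complex arguments by
$$\psi_N(\uu/\lambda+\xx+i\yy):=\sum_{|\mm|\leq N}\partial^\mm\psi(\yy)\,
\frac{(-i\xx)^\mm}{\mm!} .$$
The sum for $\bar\partial\psi_N$ telescopes, leaving $O(|\xx|^N)$. Also
$\psi_N=1$ near points over $U_\ww\setminus X$. Apply Stokes' theorem to the
form $\psi_N\Phi\,d\zz$ on the part of~\eqref{eq:homotopy} over $U_\ww$. The
lateral boundary contributes nothing. The face $\tau=0$ gives
$(2\pi i)^dI[\psi]$, and the face $\tau=1$ gives
$(2\pi i)^d\contrib(\ww)+O(e^{-c\lambda})$. Their difference is, up to sign,
$$\int\Phi\;\bar\partial\psi_N\wedge d\zz
=O\Big(\lambda^C\int_0^1\tau^Ne^{-c\lambda\tau}\,d\tau\Big)
=O(\lambda^{C-N-1}),$$
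because the integrand vanishes unless $\yy\in X$. This proves~(i).

It remains to construct $\eta$, for which we follow~\cite{BP}. Let
$\vv\in K_{\yy_0}$, and apply Lemma~\ref{lem:roots} with $\Gamma$ a convex
neighborhood of $[\uu,\vv]$. For $\yy$ near $\yy_0$ and small $\tau>0$, the
function $g(i\yy+\tau\zz)$ has no zero with ${\rm Re}\,\zz\in\Gamma$ and
$|{\rm Im}\,\zz|<1$. Letting $\tau\to0$ and using Hurwitz's theorem gives
$\vv\in K_\yy$. Hence each point outside $\bigcup U_\ww$ has a neighborhood
on which some constant field $\vv$ lies in $K_\yy$ and satisfies
$\rr_0\cdot\vv>0$. On each $U_\ww$ use the constant field $\uu$. The cones
$K_\yy$ are convex by G{\aa}rding's theorem, so a partition of unity
combines these fields into an admissible one. $\Cox$

\section{Further questions}

\begin{enumerate}
\item The proof of Proposition~\ref{pr:shrink} uses the quadratic only
through Lemma~\ref{lem:descent}. At a singular point of higher degree, such
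as the quartic point of the fortress model mentioned in~\cite{BP}, the main
task is to find a usable substitute for the Riesz kernel. Is there one from
which the limit law can be read off as directly as in
Theorem~\ref{th:plane}?

\item As $\rhat$ approaches $\partial\NN$, Lemma~\ref{lem:descent}
degenerates, and the range of usable radii $\rho$ should narrow. How close
to the boundary, in terms of $|\rr|$, does the expansion~\eqref{eq:main}
remain valid?
\end{enumerate}

\begin{thebibliography}{PWM24}

\bibitem[ABG70]{ABG} M.~F. Atiyah, R. Bott and L. G{\aa}rding.
Lacunas for hyperbolic differential operators with constant coefficients,
I. {\em Acta Math.} 124 (1970), 109--189.

\bibitem[BMP25]{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle.
Asymptotics of multivariate sequences in the presence of a lacuna.
{\em Ann. Inst. H. Poincar\'e D} 12 (2025), 143--187.

\bibitem[BP11]{BP} Y. Baryshnikov and R. Pemantle.
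Asymptotics of multivariate sequences, part III: quadratic points.
{\em Adv. Math.} 228 (2011), 3127--3206. Statements are quoted from
arXiv:0810.4898.

\bibitem[CEP96]{CEP} H. Cohn, N. Elkies and J. Propp.
Local statistics for random domino tilings of the Aztec diamond.
{\em Duke Math. J.} 85 (1996), 117--166.

\bibitem[FS09]{FS} P. Flajolet and R. Sedgewick.
{\em Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[G{\aa}r51]{Gar51} L. G{\aa}rding.
Linear hyperbolic partial differential equations with constant
coefficients. {\em Acta Math.} 85 (1951), 1--62.

\bibitem[G{\aa}r59]{Gar59} L. G{\aa}rding.
An inequality for hyperbolic polynomials.
{\em J. Math. Mech.} 8 (1959), 957--965.

\bibitem[GKZ94]{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky.
{\em Discriminants, Resultants, and Multidimensional Determinants}.
Birkh\"auser, 1994.

\bibitem[H\"or90]{Hor} L. H\"ormander.
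{\em The Analysis of Linear Partial Differential Operators I}, second
edition. Springer, 1990.

\bibitem[KK75]{KK} M. Kashiwara and T. Kawai.
Micro-hyperbolic pseudo-differential operators I.
{\em J. Math. Soc. Japan} 27 (1975), 359--404.

\bibitem[PW02]{PW1} R. Pemantle and M.~C. Wilson.
Asymptotics of multivariate sequences I: smooth points of the singular
variety. {\em J. Combin. Theory Ser. A} 97 (2002), 129--161.

\bibitem[PW04]{PW2} R. Pemantle and M.~C. Wilson.
Asymptotics of multivariate sequences II: multiple points of the singular
variety. {\em Combin. Probab. Comput.} 13 (2004), 735--761.

\bibitem[PWM24]{PWM} R. Pemantle, M.~C. Wilson and S. Melczer.
{\em Analytic Combinatorics in Several Variables}, second edition.
Cambridge University Press, 2024.

\bibitem[Rie49]{Riesz} M. Riesz.
L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy.
{\em Acta Math.} 81 (1949), 1--223.

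\bibitem[Uch98]{Uch} K. Uchiyama.
Green's functions for random walks on $\Z^N$.
{\em Proc. London Math. Soc.} 77 (1998), 215--240.

\end{thebibliography}

\end{document}
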